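\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\dimfs}{\mathrm{dim}_{\mathrm{FS}}}
\newcommand{\Dimfs}{\mathrm{Dim}_{\mathrm{FS}}}
\newcommand{\dimh}{\dim_{\mathrm{H}}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\sd}{sd}

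\title{\bf Finite-State Dimension and Irrational Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Doty, Lutz, and Nandakumar proved that nonzero rational multipliers preserve finite-state dimension and finite-state strong dimension. We use entropies of sums and a random walk with feedback to treat all other multipliers. For every base, every irrational $\gamma$, and all $0\le s\le S\le 1$ and $0\le t\le T\le 1$ with $s+T\ge1$ and $S+t\ge1$, there is an $\alpha\ne0$ with dimension $s$ and strong dimension $S$ such that $\gamma\alpha$ has dimension $t$ and strong dimension $T$. For almost every $\gamma$, no other values occur. More generally, if $\gamma_1,\ldots,\gamma_d$ are linearly independent over $\Q$, then the expansions of $\gamma_1\alpha,\ldots,\gamma_d\alpha$ can be given any joint statistics of normalized entropy at least $d-1$, and this threshold is sharp. The existence results also hold for nonlinear maps such as $\alpha\mapsto(\alpha,\alpha^2,\ldots,\alpha^d)$.
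\end{abstract}

\section{Introduction}

Fix an integer base $k\ge2$. The finite-state dimension $\dimfs(\alpha)$ of a real number $\alpha$, due to Dai, Lathrop, Lutz, and Mayordomo \cite{DLLM}, and the finite-state strong dimension $\Dimfs(\alpha)$, due to Athreya, Hitchcock, Lutz, and Mayordomo \cite{AHLM}, are the lower and upper rates to which finite automata can compress the base-$k$ expansion of $\alpha$. Both can be computed from block entropies \cite{BHV}. They satisfy $0\le\dimfs(\alpha)\le\Dimfs(\alpha)\le1$, and $\alpha$ is normal exactly when $\dimfs(\alpha)=1$ \cite{SS,BHV}.

Wall \cite{Wall} showed that normality survives addition of, and multiplication by, a nonzero rational $q$. Doty, Lutz, and Nandakumar \cite{DLN} strengthened this by showing that $\alpha$, $q+\alpha$, and $q\alpha$ agree in both dimensions. The additive half of their theorem is now well understood. By a theorem of Rauzy \cite{Rauzy}, adding $\beta$ preserves normality exactly when $\Dimfs(\beta)=0$. Work of Lutz, Nandakumar, and Pulari \cite{LNP}, Becher, Carton, and Figueira \cite{BCF}, and Bergelson and Downarowicz \cite{BD} shows that adding such a $\beta$ preserves both dimensions.

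Less is known about the multiplicative half. Dayan, Ganguly, and Weiss \cite{DGW} proved that an irrational multiple of a number with independent, identically distributed, nonconstant digits is almost surely normal. It follows that no irrational multiplier preserves normality. Hochman and Shmerkin \cite{HS15} proved similar results for nonlinear analytic maps, and Manai \cite{Manai} recently proved that a $C^2$ map preserving normality must be affine with rational slope. In the examples that these results provide, one of the two numbers is normal. They leave open how the dimensions of $\alpha$ and $\gamma\alpha$, for a given irrational $\gamma$, can be related when neither number is normal.

Our main theorem states that, for \emph{every} irrational $\gamma$, the four dimensions of $\alpha$ and $\gamma\alpha$ can be prescribed at will, subject to $\dimfs\le\Dimfs$ and
\begin{equation}\label{eq-pair}
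\dimfs(\alpha)+\Dimfs(\gamma\alpha)\ge1,\qquad \Dimfs(\alpha)+\dimfs(\gamma\alpha)\ge1 .
\end{equation}
This range cannot be enlarged, because almost every $\gamma$ satisfies \eqref{eq-pair} for all $\alpha\ne0$. The existence statement remains true when $\gamma\alpha$ is replaced by $g(\alpha)$, for any $C^2$ function $g$ that is not affine with rational slope. The theorem also covers any finite number of multipliers or functions at once.

In fact we can prescribe the entire joint statistics of the digits. Let $\gamma_1,\ldots,\gamma_d$ be linearly independent over $\Q$, and let $\mu$ be a probability measure on the $d$-torus that is invariant under multiplication by $k$ and has base-$k$ entropy $h(\mu)\ge d-1$. We prove that $(\gamma_1\alpha,\ldots,\gamma_d\alpha)$ is generic for $\mu$ for uncountably many $\alpha$. These $\alpha$ form a set of Hausdorff dimension at least $h(\mu)-d+1$, with equality if $\mu$ is ergodic. The analogous results for a single number are due to Eggleston \cite{Egg} and Colebrook \cite{Col}. For example, in base 2, the numbers $\alpha$ such that both $\alpha$ and $\sqrt2\,\alpha$ have the block frequencies of a coin of bias $1/8$ form a set of Hausdorff dimension $2H(\frac18,\frac78)-1\approx0.087$. The same holds with $\alpha^2$ or $1/\alpha$ in place of $\sqrt2\,\alpha$.

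The difficulty is that we must find points of a fractal on one given line, whereas the classical slicing theorems find them only on typical lines. We first compute the entropy of an ergodic measure along an irrational direction. For $d=2$ this formula follows from the theorems of Hochman \cite{Hoch} for Bernoulli measures and of Jordan and Rapaport \cite{JR}, who build on Shmerkin \cite{Shm}, for ergodic measures; see \cite{CS} for related results in higher dimensions. We give a direct proof for all $d$ that needs no Diophantine condition. It borrows three known ideas: the growth of entropy under repeated convolution \cite{LMP,Hoch}, local entropy averages \cite{HS12}, and the conditional resampling in the entropic Balog--Szemer\'edi--Gowers lemma \cite{Tao}.

We then use the formula twice. Together with concentration of measure, it shows that \emph{most} lines in the given direction contain many suitable points. Next we magnify the given line repeatedly, choosing each new block of digits according to the line's current position. With independent choices this is the random walk used in \cite{DGW,Manai}. The formula shows that, even with feedback, the walk rarely visits the exceptional lines. This takes us from most lines to all lines.

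In summary, rational multipliers preserve finite-state dimension exactly, while irrational multipliers allow all joint digit statistics above an entropy threshold that is sharp for almost every multiplier.

\section{Preliminaries}

Throughout, $k\ge2$ and $d\ge2$ are integers, although we also use the notation of this section with $d=1$. \emph{Logarithms and entropies are taken to base $k$.} Floors and fractional parts of vectors are taken coordinatewise, and $|z|$ is the Euclidean norm. A vector is \emph{totally irrational} if its coordinates are linearly independent over $\Q$.

Let $\Sigma=\{0,\ldots,k-1\}$ and $A=\Sigma^d$. We identify a string $w=w_1\cdots w_n\in A^n$ with the integer vector $\sum_i k^{n-i}w_i$. Juxtaposition of strings means concatenation, and $+$ means addition in $\Z^d$. The \emph{expansion} of $z\in\R^d$ is the sequence in $A^\infty$ whose prefix of length $n$ is $\floor{k^n\{z\}}$. We write $P_t(w)$ for the empirical distribution of the $n-t+1$ blocks of length $t$ in $w$.

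We give $\T^d=\R^d/\Z^d$ the metric induced by the maximum norm, and we let $\rho\le1$ be the associated Kantorovich (Wasserstein-1) metric on probability measures. This metric is convex and induces the weak topology. For $z$ in $\R^d$ or $\T^d$, let
$$E_n(z)=\frac1n\sum_{i=0}^{n-1}\delta_{k^iz\bmod1}.$$
Summing a geometric series shows that
\begin{equation}\label{eq-close}
|z-z'|\le Rk^{-n}\implies\rho(E_n(z),E_n(z'))\le R/n .
\end{equation}
Let $\cM$ be the set of probability measures on $\T^d$ that are invariant under $z\mapsto kz$, and let $h(\mu)\in[0,d]$ be the entropy of $\mu\in\cM$. The set $\cL(z)$ of limit points of $(E_n(z))_n$ is a nonempty, compact, connected subset of $\cM$. The point $z$ is \emph{generic} for $\mu$ if $\cL(z)=\{\mu\}$.

If $\lambda$ is a shift-invariant probability measure on $A^\infty$, then $\lambda_n$ is its marginal on $A^n$, its entropy is $h(\lambda)=\lim H(\lambda_n)/n=\inf H(\lambda_n)/n$, and $\bar\lambda\in\cM$ is its image under base-$k$ evaluation. Evaluation is finite-to-one, so $h(\bar\lambda)=h(\lambda)$. Every $\mu\in\cM$ has the form $\bar\lambda$. If $\mu\in\cL(z)$, then $\lambda$ can be chosen so that, along some subsequence of the prefixes $w$ of the expansion of $z$, we have $P_t(w)\to\lambda_t$ for all $t$.

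\begin{defn}
Let $\alpha\in\R$ and $w^{(n)}=\floor{k^n\{\alpha\}}\in\Sigma^n$. Then
$$\dimfs(\alpha)=\inf_t\liminf_{n\to\infty}\frac{H(P_t(w^{(n)}))}{t},\qquad
\Dimfs(\alpha)=\inf_t\limsup_{n\to\infty}\frac{H(P_t(w^{(n)}))}{t}.$$
\end{defn}

This agrees with the definition by disjoint blocks used in \cite{DLN}; see \cite{BHV,KS,LNP}. We need only the following characterization, due to Lutz, Nandakumar, and Pulari \cite{LNP}:
\begin{equation}\label{eq-weyl}
\dimfs(\alpha)=\inf_{\mu\in\cL(\alpha)}h(\mu),\qquad \Dimfs(\alpha)=\sup_{\mu\in\cL(\alpha)}h(\mu).
\end{equation}

We use the standard properties of Shannon entropy freely. In particular, $H(X\mid Y)$ is a continuous, concave function of the joint law on a finite set, and it is at most $\log N$ if $Y$ leaves at most $N$ possibilities for $X$. A real random variable with standard deviation $\sd(X)$ satisfies
\begin{equation}\label{eq-sd}
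H(\floor X)\le\log(1+\sd(X))+O(1).
\end{equation}
We also use two inequalities from probability.
\begin{itemize}
\item \emph{Esseen's inequality} \cite[Lemma 7.17]{TV}. For a random vector $X$ in $\R^v$ and $R,\eta>0$,
$$\sup_x\Pr[|X-x|\le R]\le C(v,R,\eta)\int_{|\xi|\le\eta}|\Ex\exp(\mathrm{i}\,\xi\cdot X)|\,d\xi .$$
\item \emph{McDiarmid's inequality} \cite{McD}. If $g$ is a function of $L$ independent variables, and changing one variable changes $g$ by at most 1, then $\Pr[|g-\Ex g|\ge x]\le2\exp(-2x^2/L)$.
\end{itemize}

\section{Tube Entropy and Irrational Directions}\label{sec-tube}

In this section we determine how much entropy an ergodic measure has along a totally irrational direction. Unless we say otherwise, constants in $O(\cdot)$ depend only on $d$.

For a linear subspace $V\subseteq\R^d$, let $\pi_V$ be the orthogonal projection onto $V^\perp$, and let $\tau_V(w)=\floor{\pi_Vw}$. The \emph{$V$-tubes} in $A^n$ are the level sets of $\tau_V$.

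\begin{obs}\label{obs-tube}
There is an integer $c$, depending only on $d$, with the following property. Suppose that $\|\pi_V-\pi_{V'}\|\le k^{-t}$ and $w=w'bw''$, where $b\in A^t$ and $w''\in A^s$. Then $w'$ and $\tau_V(w)$ leave at most $c$ possibilities for $\tau_{V'}(b)$.
\end{obs}

Indeed, $\pi_{V'}b=\pi_Vb+O(1)=k^{-s}\tau_V(w)-k^t\pi_Vw'+O(1)$.

\begin{defn}
If $W$ has law $P$ on $A^n$, let $F(P,V)=H(W\mid\tau_V(W))$. The \emph{tube entropy} along $V$ of an invariant measure $\lambda$ on $A^\infty$ is
$$f(\lambda,V)=\lim_{n\to\infty}\frac1nF(\lambda_n,V).$$
\end{defn}

Revealing $W$ in blocks of length $t$ and using Observation \ref{obs-tube}, we obtain
\begin{equation}\label{eq-sub}
F(\lambda_n,V)\le\frac nt\bigl(F(\lambda_t,V')+\log c\bigr)+dt\qquad\text{if }\|\pi_V-\pi_{V'}\|\le k^{-t}.
\end{equation}
Taking $V'=V$ shows that the limit exists and is at most $(F(\lambda_t,V)+\log c)/t$ for every $t$. It also follows from \eqref{eq-sub} that
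\begin{equation}\label{eq-usc}
\limsup_{j\to\infty}\frac{1}{n_j}F(\lambda_{n_j},V_j)\le f(\lambda,V')\qquad\text{if }V_j\to V'\text{ and }n_j\to\infty.
\end{equation}
Next, $F(\lambda_n,V)=H(W)-H(\tau_V(W))$, and there are $O(k^{n(d-\dim V)})$ tubes, so
\begin{equation}\label{eq-triv}
h(\lambda)-d+\dim V\le f(\lambda,V)\le h(\lambda).
\end{equation}
Finally, let $\lambda=\int\lambda'\,d\kappa(\lambda')$ be the ergodic decomposition. Since $h(\lambda)=\int h(\lambda')\,d\kappa$ and $H(\tau_V(W))$ is concave in the law of $W$, we have
\begin{equation}\label{eq-dec}
f(\lambda,V)\le\int f(\lambda',V)\,d\kappa(\lambda').
\end{equation}

Call a set $\cW\subseteq A^n$ \emph{$(V,t,c')$-thin} if, for each string $w'$, the blocks $b\in A^t$ such that $w'b$ is a prefix of an element of $\cW$ lie in at most $c'$ $V$-tubes. By Observation \ref{obs-tube}, each $V$-tube is $(V,t,c)$-thin for all $t$.

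\begin{lem}\label{lem-count}
Fix $V,t,c'$, and $a\ge0$. If $\cW\subseteq A^n$ is $(V,t,c')$-thin, then at most $k^{an+o(n)}$ strings $w\in\cW$ satisfy $F(P_t(w),V)+\log c'\le at$. The $o(n)$ term does not depend on $\cW$.
\end{lem}

\begin{proof}
Each of the $t$ possible offsets cuts $w$ into disjoint blocks $b_1,\ldots,b_q$ of length $t$, with fewer than $2t$ symbols left over. The distribution $P_t(w)$ is a convex combination of the $t$ resulting empirical distributions. If $w$ satisfies the hypothesis then, by concavity, one of these distributions $P$ satisfies $F(P,V)+\log c'\le at$.

There are $k^{o(n)}$ choices of the offset, the leftover symbols, and $P$. Fix them. Give each string of $\cW$ with these data the weight $\prod_{i=1}^q\bigl(P(b_i\mid\tau_V(b_i))/c'\bigr)$. By thinness, the factors available after any given prefix sum to at most 1, so the total weight is at most 1. Each of these strings has weight $k^{-q(F(P,V)+\log c')}\ge k^{-an}$.
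\end{proof}

\begin{cor}\label{cor-typical}
Let $\lambda$ be ergodic and $\delta>0$. There are sets $\cT_n\subseteq A^n$ with $\lambda_n(\cT_n)\to1$ such that, for large $n$, each $V$-tube contains at most $k^{(f(\lambda,V)+\delta)n}$ elements of $\cT_n$.
\end{cor}

\begin{proof}
Let $a=f(\lambda,V)+\delta/2$, and choose $t$ with $F(\lambda_t,V)+\log c<at$. Let $\cT_n$ consist of the $w$ with $F(P_t(w),V)+\log c\le at$. Apply the ergodic theorem and Lemma \ref{lem-count}.
\end{proof}

The next lemma is the main step of this section. Its proof comes after that of the theorem that it implies.

\begin{lem}\label{lem-grow}
Let $\lambda$ be ergodic, and let $V$ be a subspace of dimension $v$ that is not spanned by integer vectors. If $f(\lambda,V)>v-1$, then some subspace $V'\supset V$ of dimension $v+1$ satisfies $f(\lambda,V')\ge f(\lambda,V)+1$.
\end{lem}

\begin{theorem}\label{thm-tube}
If $\lambda$ is ergodic and $\gamma\in\R^d$ is totally irrational, then
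$$f(\lambda,\R\gamma)=\max\{0,\ h(\lambda)-d+1\}.$$
\end{theorem}

\begin{proof}
The left side is at least the right side by \eqref{eq-triv}. For the converse we may assume that $f(\lambda,\R\gamma)>0$. No proper subspace containing $\gamma$ is spanned by integer vectors, so Lemma \ref{lem-grow} can be applied $d-1$ times in succession. This gives $h(\lambda)=f(\lambda,\R^d)\ge f(\lambda,\R\gamma)+d-1$.
\end{proof}

The proof of Lemma \ref{lem-grow} uses the fact that a sum of many nearly independent samples from tubes nearly fills a tube.

\begin{lem}\label{lem-sum}
Let $\lambda$ be ergodic, let $\dim V=v\ge1$, and suppose that $f=f(\lambda,V)>v-1$. For every $\eps>0$ there is an integer $r$ with the following property. For each $m$, let $W_1,\ldots,W_r$ be random strings, each with law $\lambda_m$, and let $Z$ be a finite-valued random variable that determines $\tau_V(W_1),\ldots,\tau_V(W_r)$. If
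$$H(W_1,\ldots,W_r\mid Z)\ge rfm-o(m),$$
then $H(W_1+\cdots+W_r\mid Z)\ge(v-\eps)m$ for all large $m$.
\end{lem}

\begin{proof}
We will choose a small $\delta>0$, then a large integer $s$, and then a large integer $t\ge s$, and we put $r=k^{2t}$. Terms $o(1)$ refer to $m\to\infty$ with these parameters fixed. Let $Z_j$ consist of $Z$ and the first $j$ symbols of every $W_i$. Let $B_{ij}^l\in A^l$ consist of symbols $j+1,\ldots,j+l$ of $W_i$. We write $\Av$ for the average over $0\le j\le m-2t$.

\emph{Step 1: the blocks are nearly independent.} Fix $l\le2t$. Since $H(B_{1j}^l,\ldots,B_{rj}^l\mid Z_j)=H(Z_{j+l}\mid Z)-H(Z_j\mid Z)$, telescoping gives
$$\Av H(B_{1j}^l,\ldots,B_{rj}^l\mid Z_j)\ge rfl-o(1).$$
For a single $i$, we may weaken the conditioning to $\tau_V(W_i)$ and the first $j$ symbols of $W_i$. Telescoping then gives $\Av H(B_{ij}^l\mid Z_j)\le fl+o(1)$. By subadditivity of entropy, these two estimates imply
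\begin{gather}
\Av H(B_{ij}^l\mid Z_j)=fl+o(1)\quad\text{for each }i,\label{eq-one}\\
\Av\Bigl[\sum_{i=1}^rH(B_{ij}^l\mid Z_j)-H(B_{1j}^l,\ldots,B_{rj}^l\mid Z_j)\Bigr]=o(1).\label{eq-ind}
\end{gather}

\emph{Step 2: most blocks vary in every direction of $V$.} Write $f=v-1+2a$, where $a>0$. Take $s$ so large that the tube bound of Corollary \ref{cor-typical} holds for $\cT_s$, that $\lambda_s(\cT_s)\ge1-\delta$, and that $\log(2c)\le\delta s$. Let $\eta_{ij}$ be the entropy of the conditional law of $B_{ij}^s$ given $Z_j$, regarded as a function of $Z_j$. By Observation \ref{obs-tube}, this law is carried by at most $c$ tubes. Hence
$$\eta_{ij}\le\log(2c)+(f+\delta)s+ds\Pr[B_{ij}^s\notin\cT_s\mid Z_j],$$
and so $\Ex(\eta_{ij}-fs)^+\le(d+2)\delta s$. By \eqref{eq-one},
$$\Av\Ex(fs-\eta_{ij})^+\le(d+2)\delta s+o(1).$$
Call $i$ \emph{rich at $j$} if $\eta_{ij}\ge(v-1+a)s$, and let $G_j$ be the event that at least $r/2$ indices are rich at $j$. Two applications of Markov's inequality give
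$$\Av\Pr[G_j]\ge1-\delta'-o(1),\qquad\text{where }\delta'=2(d+2)\delta/a.$$

Condition on a value of $Z_j$ for which $i$ is rich, and let $\xi\in V$ be a unit vector. The value of $\floor{\xi\cdot B_{ij}^s}$ leaves $O(k^{(v-1)s})$ possibilities for $B_{ij}^s$, so its entropy is at least $as-O(1)$. If $s$ is large enough, then \eqref{eq-sd} gives $\sd(\xi\cdot B_{ij}^s)\ge1+\sqrt d$. The vector $X_{ij}=k^{-2t}B_{ij}^{2t}\in[0,1)^d$ is within $\sqrt d\,k^{-s}$ of $k^{-s}B_{ij}^s$, so
\begin{equation}\label{eq-var}
\sd(\xi\cdot X_{ij})\ge k^{-s}.
\end{equation}

\emph{Step 3: the sum of the blocks.} Let $X_j=\sum_iX_{ij}$. Condition on a value of $Z_j$, and for the moment replace the joint law of $X_{1j},\ldots,X_{rj}$ by the product of its marginals. Each coordinate of $k^{-t}X_j$ then has variance at most 1, so $H(\floor{k^{-t}X_j})=O(1)$.

If $i$ is rich, $\xi\in V$, and $|\xi|\le1/\sqrt d$, then \eqref{eq-var} and the inequality $\cos y\le1-y^2/4$ for $|y|\le1$ give
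$$|\Ex\exp(\mathrm{i}\,\xi\cdot X_{ij})|^2\le1-k^{-2s}|\xi|^2/2.$$
On $G_j$ we therefore have $|\Ex\exp(\mathrm{i}\,\xi\cdot X_j)|\le\exp(-k^{2(t-s)}|\xi|^2/8)$ for these $\xi$. Esseen's inequality, applied to the orthogonal projection of $X_j$ onto $V$, shows that each value of $\floor{X_j}$ has probability $O(k^{-v(t-s)})$. Thus $H(\floor{X_j})\ge v(t-s)-O(1)$ on $G_j$.

For $l=2t$, the bracket in \eqref{eq-ind} is the expected Kullback--Leibler divergence of the true conditional law from the product law. By Pinsker's inequality, the expected total variation distance between these laws is $o(1)$ on average over $j$. They live on a finite set that does not depend on $m$, so the two entropies just estimated are uniformly continuous functions of the law. For the true law, then,
\begin{equation}\label{eq-local}
\Av\bigl[H(\floor{X_j}\mid Z_j)-H(\floor{k^{-t}X_j}\mid Z_j)\bigr]\ge(1-\delta')v(t-s)-O(1)-o(1).
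\end{equation}

\emph{Step 4: summing over scales.} Let $S=\sum_iW_i$ and $S_j=\floor{k^{j-m}S}$ for integers $j\le m$. The vector $k^{j-m}S$ is the sum of a function of $Z_j$, the vector $X_j$, and an error in $[0,1)^d$. Since $S_j$ determines $S_{j-t}$,
\begin{align*}
H(S_j\mid Z)-H(S_{j-t}\mid Z)&=H(S_j\mid S_{j-t},Z)\ \ge\ H(S_j\mid S_{j-t},Z_j)\\
&=H(S_j\mid Z_j)-H(S_{j-t}\mid Z_j)\\
&\ge H(\floor{X_j}\mid Z_j)-H(\floor{k^{-t}X_j}\mid Z_j)-O(1).
\end{align*}
The sum of the left side over $j$ is at most $tH(S\mid Z)$. By \eqref{eq-local},
$$\liminf_{m\to\infty}\frac1mH(S\mid Z)\ge(1-\delta')v(1-s/t)-O(1/t).$$
The choice of $s$ did not depend on $t$, so this exceeds $v-\eps$ if $\delta$ is small and $t$ is large.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-grow}]
Write $\pi=\pi_V$, $\tau=\tau_V$, $f=f(\lambda,V)$, and $h=h(\lambda)$. Note that $1\le v<d$. In this proof, constants may also depend on $k$, $V$, and the integer $r$ chosen below.

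\emph{Step 1: the choice of $V'$.} The group $\pi(\Z^d)$ has rank greater than $d-v$. The integer vectors of norm at most $R$ therefore have at least a constant times $R^{d-v+1}$ distinct images. These lie in a ball of radius $R$ in $V^\perp$. By the pigeonhole principle, there is a $z\in\Z^d$ with $|z|\le2R$ and $0<|\pi z|=O(R^{-1/d})$. Define integers $n$ and $m$ by
$$k^{-n-1}<|\pi z|\le k^{-n},\qquad m=(d+1)n.$$
Then $k^n|z|=O(k^m)$. Let $R\to\infty$ along a sequence on which the subspaces $V_z=V+\R z$ converge, and let $V'$ be their limit. Along this sequence $n\to\infty$.

\emph{Step 2: resampling.} Fix $\eps>0$, and take $r$ from Lemma \ref{lem-sum}. We construct random strings in $A^m$. Let $Y_0$ have law $\lambda_m$. For $i=1,\ldots,r$, make the following two draws, each with fresh randomness.
\begin{enumerate}
\item Draw $\widetilde W_i$ as the first half of a $\lambda_{2m}$-distributed string conditioned to have second half $Y_{i-1}$.
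\item Draw $W_iY_i$ as a $\lambda_{2m}$-distributed string conditioned to lie in the same $V$-tube as $\widetilde W_iY_{i-1}$.
\end{enumerate}
By induction, $\widetilde W_iY_{i-1}$ and $W_iY_i$ both have law $\lambda_{2m}$. Also,
$$\pi Y_i=\pi Y_{i-1}-k^m\pi(W_i-\widetilde W_i)+O(1).$$
It follows that $\pi(W_i-\widetilde W_i)=O(1)$, and that $D=\sum_i(W_i-\widetilde W_i)$ satisfies
\begin{equation}\label{eq-chain}
\pi Y_r=\pi Y_0-k^m\pi D+O(1).
\end{equation}

Given all earlier draws, $\widetilde W_i$ has entropy $H(\lambda_{2m})-H(\lambda_m)=hm+o(m)$. Given all earlier draws, $W_i$ has entropy
\begin{align*}
H(W_i\mid\tau(W_iY_i))&=F(\lambda_{2m},V)-H(Y_i\mid W_i,\tau(W_iY_i))\\
&\ge F(\lambda_{2m},V)-F(\lambda_m,V)-\log c\ =\ fm+o(m).
\end{align*}
Hence $H(\widetilde W_1,W_1,\ldots,\widetilde W_r,W_r\mid Y_0)\ge r(h+f)m-o(m)$. Let $Z$ consist of $Y_0$, all the $\widetilde W_i$, and all the $\tau(W_i)$. Since $\widetilde W_i$ leaves $O(1)$ possibilities for $\tau(W_i)$, we have $H(Z\mid Y_0)\le rhm+o(m)$. Thus $H(W_1,\ldots,W_r\mid Z)\ge rfm-o(m)$, and Lemma \ref{lem-sum} gives
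\begin{equation}\label{eq-D}
H(D\mid Y_0)\ge H(D\mid Z)=H(W_1+\cdots+W_r\mid Z)\ge(v-\eps)m
\end{equation}
for large $m$.

\emph{Step 3: the gain in the direction of $z$.} Let $\bar D$ be the class of $D$ modulo $\Z z$. The $k^n$ points $D+qz$ with $0\le q<k^n$ all lie in a fixed region of the form $\{x:|x|=O(k^m),\ |\pi x|=O(1)\}$. This region contains $O(k^{vm})$ integer points, so $\bar D$ takes $O(k^{vm-n})$ values. By \eqref{eq-D},
$$H(D\mid Y_0,\bar D)\ge n-\eps m-O(1).$$
Let $Y$ be the prefix of $Y_r$ of length $n$. It has law $\lambda_n$, and \eqref{eq-chain} gives
$$\pi Y=k^{n-m}\pi Y_0-k^n\pi D+O(1).$$
Suppose that $Y_0$ and $\bar D$ are known. Then $\tau(Y)$ leaves $O(1)$ possibilities for $D$, because $k^n|\pi z|>1/k$. Also, there are only $O(1)$ possibilities for $\tau_{V_z}(Y)$, because $\pi_{V_z}\pi=\pi_{V_z}$ and $\pi_{V_z}z=0$. Therefore
$$H(\tau(Y)\mid\tau_{V_z}(Y))\ge H(\tau(Y)\mid Y_0,\bar D)-O(1)\ge n-\eps m-O(1).$$
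Since $\tau(Y)$ leaves $O(1)$ possibilities for $\tau_{V_z}(Y)$, we conclude that
\begin{align*}
F(\lambda_n,V_z)&=H(\tau(Y)\mid\tau_{V_z}(Y))+H(Y\mid\tau(Y),\tau_{V_z}(Y))\\
&\ge n-\eps(d+1)n+F(\lambda_n,V)-O(1).
\end{align*}
By \eqref{eq-usc}, $f(\lambda,V')\ge f+1-(d+1)\eps$. The subspace $V'$ does not depend on $\eps$, so the lemma follows.
\end{proof}

\section{Digit Statistics on Irrational Curves}

We begin with lines. Through the proof of Lemma \ref{lem-main}, fix $\theta\in\R^{d-1}$ such that $(1,\theta)$ is totally irrational. Tubes and tube entropies are taken along $\ell=\R(1,\theta)$, and constants in $O(\cdot)$ depend only on $d$ and $\theta$.

For $e\in\T^{d-1}$ and $x\in\R$, let $p(e,x)=(x,e+x\theta)\in\T^d$. Thus $e$ specifies a line parallel to $\ell$. Magnifying a piece of one such line gives another: for every integer $u$,
\begin{equation}\label{eq-zoom}
k^np\bigl(e,k^{-n}(u+x)\bigr)=p(k^ne+u\theta,x).
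\end{equation}
For $w=(u,y)\in\R\times\R^{d-1}$, let $\psi(w)=y-u\theta$. This linear map has kernel $\ell$, so $|\psi(w)|$ and $|\pi_\ell w|$ agree up to constant factors. An \emph{$L$-cell} is a cube $k^{-L}(q+[0,1)^{d-1})\subseteq\T^{d-1}$, and we identify it with the string $q\in(\Sigma^{d-1})^L$. Our aim is a lower bound, for every $e$, on the size of
$$U_n(e,\mu,\eps)=\bigl\{u\in\{0,\ldots,k^n-1\}:\rho\bigl(E_n(p(e,k^{-n}u)),\mu\bigr)<\eps\bigr\}.$$
We first obtain such a bound for most $e$, using the blowing-up method of Ahlswede, G\'acs, and K\"orner \cite{AGK}.

\begin{lem}\label{lem-most}
Let $\mu\in\cM$ with $h(\mu)\ge d-1$, and let $\eps>0$. There is a $b>\max\{0,h(\mu)-d+1-\eps\}$ such that the proportion of $L$-cells $Q$ satisfying
\begin{equation}\label{eq-good}
\Bigl|\bigcap_{e\in Q}U_L(e,\mu,\eps)\Bigr|\ge k^{bL}
\end{equation}
tends to $1$ as $L\to\infty$.
\end{lem}

\begin{proof}
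Lift $\mu$ to $A^\infty$, mix in a small amount of the uniform Bernoulli measure, and pass to a Markov approximation of high order. The last operation does not decrease entropy, and its result is ergodic because all strings have positive probability. We obtain an ergodic $\lambda$ with $\rho(\bar\lambda,\mu)<\eps/4$, $h(\lambda)\ge h(\mu)$, and $h(\lambda)>d-1$. By Theorem \ref{thm-tube}, its tube entropy is $f=h(\lambda)-d+1>0$.

Let $\delta>0$ be small, put $b=f-2\delta$, and let $L$ be large. The Shannon--McMillan theorem, the ergodic theorem, and Corollary \ref{cor-typical} give a set $\cT\subseteq A^L$ such that
\begin{itemize}
\item $|\cT|\ge k^{(d-1+f-\delta)L}$;
\item each tube contains at most $k^{(f+\delta)L}$ elements of $\cT$;
\item $\rho(E_L(k^{-L}w),\mu)<\eps/3$ for all $w\in\cT$.
\end{itemize}
Assign each $w=(u,y)\in\cT$ to the cell containing $k^{-L}\psi(w)\bmod1$, and note that $k^{-L}w=p(k^{-L}\psi(w),k^{-L}u)$. The strings assigned to one cell have distinct first coordinates $u$. They lie in $O(1)$ tubes, because $k^{-L}\psi(w)=O(1)$. Let $G$ be the set of cells that receive at least $k^{bL}$ strings. The other cells together receive at most half of $\cT$, so $|G|\ge k^{(d-1-3\delta)L}$.

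Let $g$ be the Hamming distance from a uniformly random cell to $G$. Then $\Pr[g=0]\ge k^{-3\delta L}$. If $\delta$ is small enough, McDiarmid's inequality forces $\Ex g\le\eps L/6$. A second application gives $\Pr[g\le\eps L/3]\to1$.

Suppose now that $Q$ differs from some $Q'\in G$ in a set $J$ of at most $\eps L/3$ positions. Translating the last $d-1$ coordinates of a point by the vector that carries $Q'$ to $Q$ changes its measure $E_L$ by at most
$$\frac1L\sum_{j\in J}\sum_{i=0}^{j-1}(k-1)k^{i-j}\le\frac\eps3 .$$
By \eqref{eq-close}, every $(u,y)$ assigned to $Q'$ and every $e\in Q$ therefore satisfy
$$\rho\bigl(E_L(p(e,k^{-L}u)),\mu\bigr)\le2\eps/3+O(1/L)<\eps.$$
Hence $Q$ satisfies \eqref{eq-good}.
\end{proof}

The next lemma shows that the exceptional cells cannot trap us, whichever sets of digits we decide to use.

\begin{lem}\label{lem-walk}
There is a constant $C=C(d,\theta)$ with the following property. Let $2\le M\le k^L$, and assign to each $L$-cell $Q$ an $M$-element set $U(Q)\subseteq\{0,\ldots,k^L-1\}$. Starting from $e_0\in\T^{d-1}$, define a Markov chain by
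$$e_{i+1}=k^Le_i+u_i\theta,$$
where $Q_i$ is the cell containing $e_i$ and $u_i$ is drawn uniformly from $U(Q_i)$. If $0<\beta<1$ and $\cB$ contains at most a proportion $\beta$ of the cells, then
$$\limsup_{N\to\infty}\ \sup_{e_0}\ \frac1N\sum_{i<N}\Pr[Q_i\in\cB]\le\frac{CL}{\log M\cdot\log(1/\beta)}.$$
\end{lem}

\begin{proof}
Let $K=k^L$, $x_i=\sum_{j\ge0}u_{i+j}K^{-j-1}$, and $z_i=p(e_i,x_i)$. Almost surely all $x_i<1$, and $z_{i+1}=Kz_i$ by \eqref{eq-zoom}. Let $\omega_0\omega_1\cdots$ be the base-$K$ expansion of $z_0$, a sequence over the alphabet $A^L$. The string $w=\omega_i\cdots\omega_{i+n-1}=\floor{K^n\{z_i\}}$ has first coordinate $u_i\cdots u_{i+n-1}$. Moreover,
\begin{equation}\label{eq-state}
K^{-n}\psi(w)=O(1)\qquad\text{and}\qquad K^{-n}\psi(w)\equiv e_i+O(K^{-n})\pmod1 .
\end{equation}
This has two consequences.
\begin{enumerate}
\item[(a)] Given $e_i$, the string $w$ lies in $O(1)$ tubes and has entropy at least $n\log M$. Hence $H(w\mid\tau_\ell(w))\ge n\log M-O(1)$.
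\item[(b)] Let $A_Q$ be the set of $(u,y)\in A^L$ such that $u\in U(Q)$ and $K^{-1}\psi(u,y)\bmod 1$ is within $O(1/K)$ of $Q$, with the constant from \eqref{eq-state}. Then $\omega_i\in A_{Q_i}$ and $|A_Q|=O(M)$, and each tube in $A^L$ meets $O(1)$ of the sets $A_Q$.
\end{enumerate}

Choose values $N\to\infty$ and starting points that realize the limit superior. Pass to a subsequence along which the average over $i<N$ of the laws of $(Q_i,\omega_i\omega_{i+1}\cdots)$ converges. Let $(Q^*,\omega^*)$ have the limiting law. We must bound $\Pr[Q^*\in\cB]$.

The law $\lambda$ of $\omega^*$ is shift-invariant on $(A^L)^\infty$. We apply section \ref{sec-tube} in base $K$, but we continue to take logarithms to base $k$. Theorem \ref{thm-tube} then says that an ergodic measure with tube entropy $f>0$ has entropy $f+(d-1)L$.

By (a) and concavity, $f(\lambda,\ell)\ge\log M$. By (b) and \eqref{eq-sub} with $t=1$, almost every ergodic component of $\lambda$ has tube entropy at most $\log M+O(1)$. Here we use that $c$ does not depend on the base. By \eqref{eq-dec}, the components have average tube entropy at least $\log M$, so those with positive tube entropy have total weight at least $1-O(1/\log M)$. Integrating over the components gives
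$$h(\lambda)\ge\log M+(d-1)L-O(L/\log M).$$
On the other hand, (b) gives
\begin{align*}
h(\lambda)\le H(\omega^*_0)&\le H(Q^*)+\log M+O(1)\\
&\le(d-1)L-\Pr[Q^*\in\cB]\log(1/\beta)+\log M+O(1).
\end{align*}
Since $\log M\le L$, comparing the two bounds proves the lemma.
\end{proof}

\begin{lem}[main lemma]\label{lem-main}
Let $\mu\in\cM$ with $h(\mu)\ge d-1$, and let $\eps>0$. There are arbitrarily large $n$ such that, for every $e\in\T^{d-1}$,
$$|U_n(e,\mu,\eps)|\ge\max\{2,\ k^{(h(\mu)-d+1-\eps)n}\}.$$
\end{lem}

\begin{proof}
Apply Lemma \ref{lem-most} with $\eps/3$ in place of $\eps$. For large $L$, let $M=\lceil k^{bL}\rceil$, and let $\cB$ be the set of cells that fail \eqref{eq-good}. For $Q\notin\cB$, let $U(Q)$ consist of $M$ elements of $\bigcap_{e\in Q}U_L(e,\mu,\eps/3)$. For $Q\in\cB$, let $U(Q)$ be any $M$-element set of digits. Since $L/\log M\le1/b$ and the proportion of cells in $\cB$ tends to 0, we can fix a large $L$ for which the bound in Lemma \ref{lem-walk} is less than $\eps/6$.

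Let $N$ be large, and start the chain at any $e_0=e$. By Markov's inequality, at least half of the $M^N$ equally likely sequences $u_0,\ldots,u_{N-1}$ have $Q_i\in\cB$ for at most $\eps N/3$ indices $i<N$. Let $u$ be the integer whose base-$k^L$ digits form such a sequence, and let $n=NL$. By \eqref{eq-zoom} and \eqref{eq-close}, the measure $E_n(p(e,k^{-n}u))$ is within $O(1/L)$ of
$$\frac1N\sum_{i<N}E_L\bigl(p(e_i,k^{-L}u_i)\bigr),$$
which is within $2\eps/3$ of $\mu$. As $L$ is large, $u\in U_n(e,\mu,\eps)$. Thus $|U_n(e,\mu,\eps)|\ge k^{bn}/2$, and this suffices when $N$ is large.
\end{proof}

We now pass from finitely many digits to infinitely many, and from lines to curves.

\begin{defn}
An \emph{irrational curve} is a $C^1$ map $\Phi=(\Phi_1,\ldots,\Phi_d):I\to\R^d$, where $I$ is a nonempty open interval, such that $\Phi'(x)$ is totally irrational for all but countably many $x$.
\end{defn}

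Examples are $x\mapsto x\gamma$ for totally irrational $\gamma$, and $x\mapsto(x,x^2,\ldots,x^d)$. An analytic curve is irrational unless some nontrivial rational combination of its coordinates is constant.

\begin{theorem}\label{thm-real}
Let $\Phi:I\to\R^d$ be an irrational curve. Let $\cC\subseteq\cM$ be nonempty, compact, and connected, and suppose that
$$\sigma=\inf_{\mu\in\cC}h(\mu)-d+1\ge0.$$
Then $\{x\in I:\cL(\Phi(x))=\cC\}$ is uncountable and has Hausdorff dimension at least $\sigma$.
\end{theorem}

\begin{proof}
On some subinterval $\Phi_1'\ne0$. After a locally bi-Lipschitz change of parameter, we may thus assume that $\Phi(x)=(x,g(x))$. Since $\cC$ is compact and connected, there is a sequence $\mu_1,\mu_2,\ldots$ in $\cC$ whose set of limit points is $\cC$ and which satisfies $\rho(\mu_j,\mu_{j+1})\to0$.

An \emph{interval of order $m$} is one of the form $[qk^{-m},(q+1)k^{-m}]$ with $q\in\Z$. Call an interval $J\subseteq I$ of order $m$ \emph{$j$-ready} if there is a positive integer $n\le m/j$ with the following property. Every interval $J'\subseteq J$ of any order $m'$ contains at least $\max\{2,k^{(\sigma-1/j)n}\}$ intervals of order $m'+n$ throughout which
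\begin{equation}\label{eq-step}
\rho\bigl(E_n(k^{m'}\Phi(x)),\mu_j\bigr)<2/j .
\end{equation}
Note that each such $J'$ is again $j$-ready.

We claim that, if $\Phi'(x_0)=(1,\theta)$ is totally irrational, then every interval of sufficiently large order that contains $x_0$ is $j$-ready. Take a large $n$ from Lemma \ref{lem-main} for $\theta$, $\mu_j$, and $\eps=1/j$. If $J\ni x_0$ is short enough, then its order is at least $jn$, and $|g'-\theta|\le k^{-n}$ on $J$. Let $J'\subseteq J$ have order $m'$ and left endpoint $a$, and put $e=k^{m'}g(a)$. For $y\in[0,1]$, the point $k^{m'}\Phi(a+k^{-m'}y)\bmod1$ is within $k^{-n}$ of $p(e,y)$. By \eqref{eq-close}, each $u\in U_n(e,\mu_j,1/j)$ gives an interval of order $m'+n$ on which the left side of \eqref{eq-step} is at most $1/j+O(1/n)$, with a constant depending only on $d$ and $\theta$. This proves the claim.

We construct a random nested sequence of intervals in stages $1,2,\ldots$, starting from a 1-ready interval. In a step of stage $j$, the current interval is $j$-ready. We take the least $n$ that witnesses this, and we pass to a subinterval chosen uniformly among those satisfying \eqref{eq-step}. Stage $j$ ends after the first step that produces a $(j+1)$-ready interval whose order is at least $j$ times the order at which the stage began.

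The intervals shrink to a random point $x$. Its law $\nu$ has no atoms, since every step offers at least two choices. If some stage never ends then, by the claim, $x$ lies in the countable set on which $\Phi'$ is not totally irrational. So almost surely every stage ends, and we assume that this happens.

Let $m$ lie between the orders at which stage $j\ge2$ begins and ends. Then $E_m(\Phi(x))$ is a convex combination of the measures in \eqref{eq-step} from the completed steps of stages $j-1$ and $j$, together with a remainder. In the remainder, the earlier digits have weight at most $1/(j-1)$, and the unfinished step has weight at most $1/j$. Hence
$$\rho(E_m(\Phi(x)),\mu_j)\le\rho(\mu_{j-1},\mu_j)+7/j,$$
and so $\cL(\Phi(x))=\cC$. The set in the theorem thus has full $\nu$-measure, and it is therefore uncountable.

Finally, a step of length $n$ in stage $j$ multiplies the $\nu$-measure of the current interval by at most $k^{-(\sigma-1/j)n}$, and the step in progress at order $m$ has length $o(m)$. So, for $\nu$-almost every $x$, the interval of order $m$ containing $x$ has measure at most $k^{-\sigma m+o(m)}$. By Billingsley's lemma \cite[\S14]{Bil}, this implies that every set of full $\nu$-measure has Hausdorff dimension at least $\sigma$.
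\end{proof}

The next theorem gives upper bounds. For $\mu\in\cM$ with ergodic decomposition $\int\mu'\,d\kappa(\mu')$, let
$$h^*(\mu)=\int\max\{0,h(\mu')-d+1\}\,d\kappa(\mu').$$

\begin{theorem}\label{thm-upper}\leavevmode
\begin{enumerate}
\item For every irrational curve $\Phi$ and every $a\ge0$, the set of $x$ such that $h^*(\mu)\le a$ for some $\mu\in\cL(\Phi(x))$ has Hausdorff dimension at most $a$.
\item For almost every direction $\R\gamma$, the following holds for all real $a$. The set
$$\Bigl\{x\ne0:\inf_{\mu\in\cL(x\gamma)}h(\mu)\le d-1+a\Bigr\}$$
is empty if $a<0$, and it has Hausdorff dimension at most $a$ if $a\ge0$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Fix $a'>a$. Let $x$ and $\mu$ be as stated. Discarding countably many $x$, we may assume that $\Phi'(x)$ is totally irrational, and we put $\ell_x=\R\Phi'(x)$. Write $\mu=\bar\lambda$, where $\lambda$ is a limit of the block statistics of prefixes of the expansion of $\Phi(x)$. By \eqref{eq-dec} and Theorem \ref{thm-tube}, $f(\lambda,\ell_x)\le h^*(\mu)\le a$.

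Given $t$, choose a rational line $\ell$ with $\|\pi_\ell-\pi_{\ell_x}\|<k^{-t}$. Choose a neighborhood $J$ of $x$, with rational endpoints, on which $\Phi$ is bi-Lipschitz and
$$|\pi_\ell(\Phi(y)-\Phi(y'))|\le k^{-t}|\Phi(y)-\Phi(y')|.$$
Consider the points $\Phi(y)$, $y\in J$, that have the same integer part as $\Phi(x)$. If two of them share their first $j$ symbols, then their next blocks $b,b'\in A^t$ satisfy $b-b'=k^{j+t}(\Phi(y)-\Phi(y'))+O(1)$, whence $\pi_\ell(b-b')=O(1)$. Their prefixes of each length thus form an $(\ell,t,c')$-thin set, where $c'$ depends only on $d$.

By Observation \ref{obs-tube}, $F(\lambda_t,\ell)\le F(\lambda_t,\ell_x)+\log c$. So, if $t$ is large, infinitely many prefixes $w$ of the expansion of $\Phi(x)$ satisfy $F(P_t(w),\ell)+\log c'\le a't$. By Lemma \ref{lem-count}, the thin set contains at most $k^{a'n+o(n)}$ such prefixes of length $n$. The points that lie in infinitely many of the corresponding cubes form a set of Hausdorff dimension at most $a'$. There are only countably many choices of $t$, $\ell$, $J$, and the integer part, so part 1 follows.

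2. Let $X_b$ be the set of $z\in\R^d$ such that $h(\mu)\le b$ for some $\mu\in\cL(z)$. Then $\dimh X_b\le b$. This is due to Bowen \cite{Bow}, and it also follows from Lemma \ref{lem-count} with $V=\R^d$ by the covering argument just given. The map $z\mapsto(z_2/z_1,\ldots,z_d/z_1)$ is locally Lipschitz on $\{z_1\ne0\}$, and its fibers are punctured lines through the origin. If $b<d-1$, then the image of $X_b$ is Lebesgue null. If $b\ge d-1$, then almost every fiber meets $X_b$ in a set of dimension at most $b-d+1$, by the slicing inequality for Lipschitz maps \cite[Theorem 7.7]{Mat}. Applying this to all rational $b$ proves part 2.
\end{proof}

Part 2 shows that, on almost every line through the origin, both the hypothesis and the dimension bound of Theorem \ref{thm-real} are exact for all $\cC$. Part 1 gives exact dimensions on every irrational curve.

\begin{cor}\label{cor-exact}
Let $\Phi:I\to\R^d$ be an irrational curve.
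\begin{enumerate}
\item If $\mu\in\cM$ is ergodic and $h(\mu)\ge d-1$, then the set of $x$ such that $\Phi(x)$ is generic for $\mu$ is uncountable and has Hausdorff dimension $h(\mu)-d+1$.
\item If $\nu_1,\ldots,\nu_d$ are ergodic measures on $\T$ and $\sum_ih(\nu_i)\ge d-1$, then the set of $x$ such that each $\Phi_i(x)$ is generic for $\nu_i$ is uncountable and has Hausdorff dimension $\sum_ih(\nu_i)-d+1$.
\end{enumerate}
\end{cor}

\begin{proof}
For the lower bounds, apply Theorem \ref{thm-real} to $\{\mu\}$ and to $\{\nu_1\times\cdots\times\nu_d\}$. The upper bounds follow from part 1 of Theorem \ref{thm-upper}. In the second case, almost every ergodic component of a measure with marginals $\nu_i$ has these same marginals, and hence has entropy at most $\sum_ih(\nu_i)$.
\end{proof}

\section{Finite-State Dimension and Irrational Arithmetic}

We can now determine which finite-state dimensions occur together.

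\begin{theorem}[main theorem]\label{thm-main}
Let $k,d\ge2$, let $0\le s_i\le S_i\le1$ for $1\le i\le d$, and put
$$\Delta=\min_i\Bigl(s_i+\sum_{j\ne i}S_j\Bigr)-d+1 .$$
For an irrational curve $\Phi:I\to\R^d$, let $X$ be the set of nonzero $\alpha\in I$ such that
$$\dimfs(\Phi_i(\alpha))=s_i\quad\text{and}\quad\Dimfs(\Phi_i(\alpha))=S_i\qquad\text{for all }i.$$
\begin{enumerate}
\item If $\Delta\ge0$, then $X$ is uncountable and $\dimh X\ge\Delta$. In particular, this holds for $\Phi(\alpha)=(\gamma_1\alpha,\ldots,\gamma_d\alpha)$ whenever $\gamma_1,\ldots,\gamma_d$ are linearly independent over $\Q$.
\item For almost every direction $\R\gamma$, the curve $\Phi(\alpha)=\alpha\gamma$ has the following property for all choices of the $s_i$ and $S_i$. If $\Delta<0$, then $X$ is empty, and if $\Delta\ge0$, then $\dimh X=\Delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
By compactness, $\cL(\Phi_i(\alpha))$ is the set of $i$th marginals of the measures in $\cL(\Phi(\alpha))$.

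1. For $a\in[0,1]$, the measure $\nu_a=a\,\mathrm{Leb}+(1-a)\delta_0$ on $\T$ is invariant and has entropy $a$. For each $i$, join $(S_1,\ldots,S_d)$ by a segment to the point obtained by replacing $S_i$ with $s_i$. Let $\cC$ be the set of products $\nu_{a_1}\times\cdots\times\nu_{a_d}$ with $(a_1,\ldots,a_d)$ on one of these segments. Then $\cC$ is compact and connected, and its least entropy is $d-1+\Delta$. The entropies of its $i$th marginals fill the interval $[s_i,S_i]$. By \eqref{eq-weyl}, every nonzero $\alpha$ with $\cL(\Phi(\alpha))=\cC$ lies in $X$. Now apply Theorem \ref{thm-real}.

2. Let $\alpha\in X$, let $i$ attain the minimum in the definition of $\Delta$, and let $\eps>0$. By \eqref{eq-weyl}, some $\mu\in\cL(\alpha\gamma)$ has an $i$th marginal of entropy less than $s_i+\eps$. For each $j\ne i$, its $j$th marginal has entropy at most $S_j$. Hence $h(\mu)\le d-1+\Delta+\eps$. The assertion follows from part 2 of Theorem \ref{thm-upper} with $a=\Delta$, together with part 1.
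\end{proof}

Part 2 does not hold for every totally irrational direction. Taking $\alpha=1$ shows that a multiplier $\gamma$ satisfying \eqref{eq-pair} for all $\alpha\ne0$ must itself be normal. For the same reason, proving part 2 for the direction $(1,\sqrt2)$ would prove that $\sqrt2$ is normal.

Rationally dependent multipliers reduce to independent ones. Suppose that the nonzero numbers $\gamma_1,\ldots,\gamma_d$ span a space of dimension $r$ over $\Q$. Let the columns of $B$ be a basis for the integer points of the least rational subspace containing $\gamma$. Then $\gamma=B\gamma'$ with $\gamma'\in\R^r$ totally irrational. The matrix $B$ embeds $\T^r$ in $\T^d$ and carries $\cL(\alpha\gamma')$ onto $\cL(\alpha\gamma)$. If $r\ge2$, then Theorem \ref{thm-real} applies on this subtorus, with threshold $r-1$. The case $r=1$ is that of \cite{DLN}, in which all the $\gamma_i\alpha$ have the same dimensions.

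We close with the case of a single operation.

\begin{cor}\label{cor-final}
Let $g$ be a $C^2$ function on a nonempty open interval, and suppose that $g$ is not of the form $qx+\beta$ with $q\in\Q$ and $\beta\in\R$. If $0\le s\le S\le1$, $0\le t\le T\le1$, $s+T\ge1$, and $S+t\ge1$, then uncountably many $\alpha$ satisfy
$$\dimfs(\alpha)=s,\quad\Dimfs(\alpha)=S,\quad\dimfs(g(\alpha))=t,\quad\Dimfs(g(\alpha))=T.$$
For almost every real $\gamma$, the function $g(x)=\gamma x$ attains no other values at any $\alpha\ne0$.
\end{cor}

\begin{proof}
Either $g$ is affine with irrational slope, or $g''\ne0$ on some subinterval, where $g'$ is then injective. In both cases, $x\mapsto(x,g(x))$ is an irrational curve on a subinterval. Apply Theorem \ref{thm-main} with $d=2$.
\end{proof}

The case $s=S=1$, $t=T=0$ says that every such $g$ sends some normal number to a number of finite-state strong dimension 0. In particular, it gives a new proof that irrational multipliers \cite{DGW} and nonaffine $C^2$ maps \cite{Manai} do not preserve normality.

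\end{document}
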